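\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand\mc{\mathcal}
\newcommand\OO{\mathcal{O}}
\newcommand\PP{\mathbb{P}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\id{\mathrm{Id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\title{Short Proofs for (Co)-Higgs Bundles on Non-K\"ahler Elliptic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

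\begin{document}
\maketitle

\begin{abstract}
In this paper, we give short proofs of the two main theorems of Boulter and Moraru on non-K\"ahler elliptic surfaces: the classification of stable rank-2 co-Higgs bundles on Hopf surfaces, and the existence of Higgs fields on stable bundles when the base has genus at least two. The first comes from a binary quadratic form. The second comes from a Riemann--Roch inequality and one elementary modification. Some clauses of the original statements are false as printed; we disprove those clauses and prove corrected versions.
\end{abstract}

\section{Introduction}

Let $\pi:X\to B$ be a non-K\"ahler principal elliptic surface over a curve of genus $g$, with a fixed Gauduchon metric, and let $V$ be a holomorphic vector bundle on $X$. A \emph{$V$-pair} is a holomorphic bundle $E$ together with a \emph{Higgs field} $\phi:E\to E\otimes V$ satisfying $\phi\wedge\phi=0$. It is \emph{stable} if every $\phi$-invariant subsheaf of intermediate rank has slope less than $\mu(E)$, and \emph{non-trivial} if $\phi$ is trace-free and non-zero. For $V=\mc T_X$, $\mc T_X^*$ and $K_X$, one obtains \emph{co-Higgs bundles}, \emph{Higgs bundles} and \emph{Vafa--Witten pairs}.

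Vector bundles on these surfaces were studied by Teleman \cite{Tel} and by Br\^inz\u anescu and Moraru \cite{BrM1,BrM2}, and pairs were studied by Boulter and Moraru \cite{BM}. The method of \cite{BM} is to sort rank-2 bundles by filtrability, regularity, destabilising bundles and sequences of jumps, and then to compute the Higgs fields of each type. We show that the two theorems stated in the introduction of \cite{BM} need none of these computations.

Section \ref{Hopf} treats Hopf surfaces, that is, the case $g=0$. Let $Q$ be the space of pairs $([\xi],q\otimes\xi^2)$, where $\xi\in\CC^2\setminus\{0\}$ and $q$ is a binary quadratic form. It is the total space of $\OO_{\PP^1}(-2)^{\oplus3}$. Let $Q^\circ\subset Q$ be the open set where $q$ has non-zero discriminant.

\begin{thmA}
Suppose that $g=0$.
\begin{enumerate}
\item Non-trivial stable rank-2 co-Higgs bundles exist for every $c_2\ge0$, and their underlying bundles are always filtrable.
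\item For $c_2=0$, their reduced moduli space is the $5$-dimensional variety $\mc Z_1\sqcup\mc Z_2$, where
\[\mc Z_1\simeq\Pic(X)\times Q^\circ,\qquad \mc Z_2\simeq\Pic(X)\times Q.\]
\item The natural map to the $6$-dimensional moduli space of stable trace-free rank-2 co-Higgs bundles of degree $0$ or $-1$ on $\PP^1$ forgets the factor $\Pic(X)$. It takes $Q^\circ\sqcup Q$ bijectively onto the locus where the Higgs field has a zero.
\end{enumerate}
\end{thmA}

In \cite{BM}, the fibre bundles $Q^\circ$ and $Q$ over $\PP^1$ are written as products, and the map in part 3 is described as an inclusion of codimension one. The product formulas hold as bijections and over each affine chart of $\PP^1$, but not as global isomorphisms, and the map is not injective (Remark \ref{notproduct}).

Section \ref{genus2} treats the case $g\ge2$. Let $\mc M=\mc M_{2,\delta,c_2}(X)$ be the moduli space of stable rank-2 bundles with determinant $\delta$ and second Chern class $c_2$, and put $\Delta=\frac12(c_2-\frac14c_1(\delta)^2)$. The invariants $m(2,\delta)$ and $e_\delta$ are recalled in section \ref{bundles}. Rank-2 bundles exist only when $\Delta\ge-e_\delta/4$.

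\begin{thmB}
Suppose that $g\ge2$ and $\Delta\ge-e_\delta/4$. In each of the following cases, some $E\in\mc M$ underlies a non-trivial Vafa--Witten pair, so that $\mc M$ is not smooth of the expected dimension $8\Delta$:
\begin{enumerate}
\item $\Delta\ge m(2,\delta)$;
\item $4\Delta<g-1$;
\item $g\ge3$ and $e_\delta>2-g$.
\end{enumerate}
In the opposite direction:
\begin{enumerate}
\setcounter{enumi}{3}
\item If $g=2$, $e_\delta=-2$ and $1/2<\Delta<m(2,\delta)$, then a bundle $E\in\mc M$ with smooth spectral bisection underlies no non-trivial Vafa--Witten pair, and $\mc M$ is smooth at $E$.
\end{enumerate}
\end{thmB}

Part 2 is slightly stronger than in \cite{BM}, where $4\Delta=-e_\delta$ is also assumed. In two respects Theorem B says less than the printed statement, and in both the printed statement is false. First, \cite{BM} concludes in parts 1--3 that $\mc M$ is not smooth as a ringed space. The proof there gives the conclusion above, and $\mc M$ can be a manifold of excess dimension (Example \ref{excess}). Second, part 4 is stated there without the condition on the bisection, and Example \ref{counter} shows that it then fails. These two examples play no role in the proofs.

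Several ingredients come from earlier work. The use of elementary modifications to produce examples, and the factorisation of a rank-2 co-Higgs field, are in \cite{BM}. The spectral cover of a Higgs field is due to Hitchin and to Beauville--Narasimhan--Ramanan \cite{Hit,BNR}. Boulter \cite{Bou} recently used the factorisation and the spectral cover to prove filtrability on all primary Hopf surfaces, identifying the cover through the classification of class VII surfaces. Here the cover is simply a base change to a conic. The weighted quotient $Q$ has an analogue in Rayan's work on $\PP^2$ \cite{Ray2}. The main savings in Theorem B come from Proposition \ref{RR}, which replaces the computation of $\pi_*\End_0E$ by an inequality valid for all bundles, and from Proposition \ref{construct}, where both stability and the Higgs field are read off from the construction.

\section{A vanishing lemma for trace-free Higgs fields}

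We need the following form of Schur's lemma (compare \cite[Section 2]{BM}).

\begin{lemma}\label{schur}
Let $(E,\phi)$ be a stable trace-free $V$-pair, and let $p:V\to M$ be a map to a line bundle that is trivial or of negative degree. Then $\psi=(\id_E\otimes p)\circ\phi$ is zero.
\end{lemma}

\begin{proof}
If $M$ is trivial, the characteristic polynomial of $\psi$ is constant; put $\psi'=\psi-c\,\id_E$ for a root $c$. If $\deg M<0$, put $\psi'=\psi$. In both cases $\det\psi'=0$, and $\psi'$ commutes with $\phi$ because $\phi\wedge\phi=0$. If $\psi'\ne0$, then $\ker\psi'$ and $\im\psi'\otimes M^{-1}$ are $\phi$-invariant of intermediate rank. This gives $\mu(E)<\mu(\im\psi')<\mu(E)+\deg M$, which is absurd. So $\psi$ is scalar and trace-free, hence zero.
\end{proof}

\section{Bundles and Higgs fields on principal elliptic surfaces}\label{bundles}

Write $X=\Theta^*/(\tau)$, where $\Theta^*$ is the complement of the zero section in a line bundle of degree $d>0$ on $B$ and $|\tau|>1$. Put $T_b=\pi^{-1}(b)$, and let $T^*$ be the dual of the elliptic curve $\CC^*/(\tau)$.

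\subsection{Line bundles}\label{line}

We use the following standard facts; see \cite{Tel}, \cite[Section 2]{BrM1} and \cite[Section 3.1]{BrM2}.
\begin{itemize}
\item The class of a fibre generates the torsion subgroup $\ZZ/d$ of $H^2(X,\ZZ)$. Every irreducible curve in $X$ is a fibre, and every meromorphic function comes from $B$. We have $K_X=\pi^*K_B$, $R^1\pi_*\OO_X=\OO_B$ and $\chi(\OO_X)=0$. The metric is scaled so that $\deg\pi^*H=\deg H$.
\item A line bundle $L$ has degree zero on the fibres, and so defines $u_L:B\to T^*$, $b\mapsto L|_{T_b}$. The homomorphism $L\mapsto u_L$ is onto the group of holomorphic maps $B\to T^*$ and has kernel $\pi^*\Pic(B)$. Moreover, $c_1(L)^2=-2\deg u_L$.
\item For the line bundle $L_a$ with constant factor of automorphy $a\in\CC^*$, the map $u_{L_a}$ is the constant $[a]\in\CC^*/(\tau)\simeq T^*$, and $\deg L_a$ is a fixed non-zero multiple of $\ln|a|$.
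\end{itemize}
A non-zero map $L\to L'$ vanishes only along fibres, so it forces $u_L=u_{L'}$. Any bundle $W$ on $B$ embeds in a sum of line bundles, so every invertible subsheaf of $\pi^*W$ is pulled back from $W$. Finally,
\begin{equation}\label{split}
\Delta(L_1\oplus L_2)=\tfrac14\deg(u_{L_1}-u_{L_2}),
\end{equation}
and $m(2,\delta)$ is the minimum of this number subject to $L_1\otimes L_2\simeq\delta$.

\subsection{The tangent bundle}

The sequence $0\to\OO_X\to\mc T_X\to K_X^{-1}\to0$ is the pullback of the Atiyah sequence of $\Theta$, which is non-split since $d\ne0$. For $g=0$, it follows that $\mc T_X\simeq\pi^*\OO_{\PP^1}(1)\otimes\CC^2$.

\begin{remark}
The genus restrictions of \cite{BM} follow at once, in every rank. If $g\ge1$, two applications of Lemma \ref{schur} show that a stable trace-free co-Higgs field takes values in $\OO_X$ and then that it vanishes. Dually, a stable trace-free Higgs field always takes values in $K_X\subset\mc T_X^*$, and vanishes if $g\le1$.
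\end{remark}

\subsection{Rank-2 bundles}\label{ranktwo}

A rank-2 bundle $E$ with determinant $\delta$ is \emph{filtrable} if it has a rank-1 subsheaf. It is then an extension
\begin{equation}\label{ext}
0\to L_1\to E\to L_2\otimes\mc I_Z\to0
\end{equation}
with $Z$ finite, so $\Delta(E)=\Delta(L_1\oplus L_2)+\frac12\operatorname{length}(Z)\ge m(2,\delta)$. Non-filtrable bundles are stable.

Let $\mathbb F_\delta$ be the ruled surface obtained from $B\times T^*$ by identifying $(b,w)$ with $(b,u_\delta(b)-w)$, and let $-e_\delta$ be the least self-intersection of a section. Neither $e_\delta$ nor $m(2,\delta)$ changes when $\delta$ is twisted by a pullback. We quote two results from \cite[Sections 3 and 4]{BrM1}, both of which are also inputs to \cite{BM}.
\begin{enumerate}[(i)]
\item We have $-g\le e_\delta\le0$, and the least discriminant of a rank-2 bundle with determinant $\delta$ is $-e_\delta/4$.
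\item The restriction $E|_{T_b}$ is semistable for all but finitely many $b$. Its Jordan--H\"older factors trace out the \emph{spectral bisection} $C_E\subset B\times T^*$, which is the preimage of a section $A$ of $\mathbb F_\delta$. It is reduced and irreducible exactly when $E$ is non-filtrable. Also $2A^2=C_E^2\le8\Delta(E)$, with equality if every $E|_{T_b}$ is semistable.
\end{enumerate}
Neither is needed for Theorem A or for part 1 of Theorem B.

\begin{lemma}\label{modify}
Let $F$ be a rank-2 bundle with $F|_{T_b}=\lambda_1\oplus\lambda_2$, where $\lambda_1,\lambda_2\in T^*$. Let $k$ be a positive integer if $\lambda_1\ne\lambda_2$, and let $k=0$ otherwise. There is a surjection from $F|_{T_b}$ to a line bundle $\lambda$ of degree $k$ that is non-zero on both summands. The bundle $E=\ker(F\to\lambda)$ satisfies
\[F(-T_b)\subset E\subset F,\qquad\det E=(\det F)(-T_b),\qquad\Delta(E)=\Delta(F)+k/2.\]
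\end{lemma}

\begin{proof}
For $k=0$, take $\lambda=\lambda_1$. For $k>0$, take any $\lambda$; we need sections of the two bundles $\lambda\otimes\lambda_i^{-1}$ with no common zero. If $k=1$ these bundles correspond to different points, and if $k\ge2$ they are base-point free. The invariants are those of an elementary modification \cite[Chapter 2, Lemma 16]{Fri} along a numerically trivial divisor.
\end{proof}

\subsection{Higgs fields}

Put $h(E)=h^0(X,\End_0E\otimes K_X)$, which equals $h^2(X,\End_0E)$ by Serre duality.

\begin{proposition}\label{RR}
If $g\ge1$, every rank-2 bundle $E$ on $X$ satisfies $h(E)\ge g-1-4\Delta(E)$.
\end{proposition}

\begin{proof}
A rank-2 bundle of degree zero on an elliptic curve is decomposable or is an extension of a line bundle by itself \cite{Ati}, so it has a non-zero trace-free endomorphism. By generic base change, the vector bundle $N=\pi_*\End_0E$ therefore has rank $r\ge1$. Riemann--Roch on $B$ gives
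\[h(E)=h^0(B,N\otimes K_B)\ge r(g-1)+\deg N.\]
Riemann--Roch on $X$ gives $\chi(\End_0E)=-8\Delta(E)$. By the Leray spectral sequence, $h^0(\End_0E)=h^0(N)$ and $h^1(\End_0E)\ge h^1(N)$. Hence
\[h(E)\ge-\chi(N)-8\Delta(E)=r(g-1)-\deg N-8\Delta(E).\]
Now add the two inequalities.
\end{proof}

\begin{proposition}\label{construct}
Let $g$ be arbitrary, and suppose that $\delta$ and $c_2$ satisfy $\Delta\ge m(2,\delta)$ and $\Delta>0$. There exist a stable bundle $E$ with these invariants, a point $b\in B$, and a non-zero trace-free map $\psi:E\to E(T_b)$.
\end{proposition}

\begin{proof}
Let $k$ be the integer $2(\Delta-m(2,\delta))$. Fix $b_0\in B$, and choose $L_1,L_2$ with product $\delta(T_{b_0})$ and $\Delta(L_1\oplus L_2)=m(2,\delta)$. Twist them by $L_a$ and $L_a^{-1}$ respectively, choosing $|a|$ so that $\deg L_1=\deg L_2$ and then $\arg a$ so that $u=u_{L_1}-u_{L_2}$ is not identically zero.

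If $k>0$, pick $b$ with $u(b)\ne0$. If $k=0$, then $\deg u=4\Delta>0$, and we pick $b$ with $u(b)=0$. Replace $L_1$ by $L_1(T_b-T_{b_0})$, which changes neither $u$ nor the degrees. Applied to $F=L_1\oplus L_2$, Lemma \ref{modify} gives a bundle $E$ with the required invariants and with $E\cap L_i=L_i(-T_b)$. Since $E\subset F\subset E(T_b)$, we may take $\psi=\diag(1,-1)$.

An invertible subsheaf $M\subset E$ cannot map non-trivially to both $L_1$ and $L_2$, because $u\ne0$. So it lies in some $L_i(-T_b)$, and $\deg M\le\mu(F)-1<\mu(F)-\frac12=\mu(E)$.
\end{proof}

The last tool is the spectral correspondence of \cite{Hit,BNR}. If $E$ has rank 2, $H\in\Pic(B)$ and $\psi:E\to E\otimes\pi^*H$ is trace-free, then $\psi^2=q\,\id_E$ with $q=-\det\psi\in H^0(B,H^2)$.

\begin{lemma}\label{cover}
Suppose that $\deg H>0$ and that $q$ has only simple zeros. Let $\rho:C\to B$ be the smooth double cover $z^2=q$, and let $f:Y=X\times_BC\to X$ be the projection. Then $E=f_*M$ for a line bundle $M$ on the non-K\"ahler principal elliptic surface $Y\to C$.
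\end{lemma}

\begin{proof}
The map $\psi$ vanishes nowhere, since $\det\psi$ would vanish to second order at a zero of $\psi$. Being trace-free, $\psi$ is nowhere scalar, so it has a cyclic vector near each point. Thus $E$ is locally free of rank one over $f_*\OO_Y$, where $z$ acts as $\psi$.
\end{proof}

\section{Co-Higgs bundles when the base is rational}\label{Hopf}

In this section $B=\PP^1$, and $E(n)$ means $E\otimes\pi^*\OO_{\PP^1}(n)$. Every map $\PP^1\to T^*$ is constant, so every line bundle on $X$ has the form $L_a(n)$ and has torsion Chern class.

\begin{lemma}\label{factor}
A non-trivial stable rank-2 co-Higgs field has the form $\phi=\psi\otimes\xi$, with $\psi:E\to E(1)$ and $\xi\in\CC^2\setminus\{0\}$.
\end{lemma}

\begin{proof}
The two components $\phi_1,\phi_2:E\to E(1)$ commute, and commuting trace-free $2\times2$ matrices are proportional. Their ratio is meromorphic on $X$, so it equals $[a_1:a_2]$ for binary forms $a_1,a_2$ of some degree $j\ge0$ without a common zero. Then $\phi_i=a_i\psi$ for a holomorphic map $\psi:E\to E(1-j)$. The pair $(E,\psi)$ is stable, so $j=0$ by Lemma \ref{schur}.
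\end{proof}

Conversely, any $\phi=\psi\otimes\xi$ satisfies $\phi\wedge\phi=0$ and has the same invariant subsheaves as $\psi$. The factors are unique up to $(t\psi,t^{-1}\xi)$ with $t\in\CC^*$. Hence $\phi$ determines the point $([\xi],q\otimes\xi^2)\in Q$, where $q=-\det\psi$.

\begin{proposition}\label{dichotomy}
Let $\psi:E\to E(1)$ be a non-trivial stable rank-2 pair. Then $E$ is filtrable. If $c_2(E)=0$, then $E\simeq L\oplus L(-n)$ with $L\in\Pic(X)$ and $n\in\{0,1\}$.
\end{proposition}

\begin{proof}
The quadratic form $q$ either has two distinct roots or is a square.

In the first case, $E=f_*M$ by Lemma \ref{cover}, and $C$ is a conic. So $u_M$ is constant, and $M$ is the product of some $f^*L_a$ with the pullback of a line bundle $H'$ on $C$. Thus $E=L_a\otimes\pi^*\rho_*H'$, which is filtrable.

If $q=\ell^2$, then $L_1=\ker(\psi-\ell)$ is a saturated invariant subsheaf of rank one, so $E$ is filtrable. Suppose that $c_2(E)=0$, so that $Z=\emptyset$ in \eqref{ext}. If $u_{L_1}\ne u_{L_2}$, then each $L_1\otimes L_2^{-1}(j)$ is non-trivial on every fibre and so has no cohomology. The extension then splits and $L_2$ is also invariant, contradicting stability. Hence $L_1=L_2(-j)$, with $j>0$ by stability. The Leray spectral sequence gives $H^1(X,\OO_X(-j))=H^1(\PP^1,\OO_{\PP^1}(-j))$, so $E\otimes L_2^{-1}$ is a pullback.

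When $c_2(E)=0$, Grothendieck's splitting theorem now gives $E\simeq L\oplus L(-n)$ with $n\ge0$ in both cases. By stability the component $L\to L(1-n)$ of $\psi$ is non-zero, so $n\le1$.
\end{proof}

\begin{lemma}\label{normal}
Up to automorphisms of $L\oplus L(-n)$, a stable trace-free $\psi$ is determined by $q$. For $n=1$ every $q$ occurs, and for $n=0$ exactly those with distinct roots occur. The respective normal forms are
\[\begin{bmatrix}0&q\\1&0\end{bmatrix}\qquad\text{and}\qquad\begin{bmatrix}0&x\\y&0\end{bmatrix},\quad\text{where $q=xy$ with $x,y$ linear forms.}\]
\end{lemma}

\begin{proof}
Let $n=1$. Every rank-1 subsheaf of slope at least $\mu(E)$ lies in $L$, so stability means that the constant component $L\to L$ of $\psi$ is non-zero. Then $E=L\oplus\psi(L(-1))$, which gives the first form.

Let $n=0$. Choose coordinates on $\PP^1$ so that $q=cx^2$ or $q=xy$, and write $\psi=xA_1+yA_2$ with constant matrices. In both cases $A_2^2=0$. If $q=cx^2$, then $A_1$ anticommutes with $A_2$ and so has an eigenvector in $\ker A_2$. This gives an invariant copy of $L$, and $\psi$ is not stable. If $q=xy$, then $A_1^2=0$ and $A_1A_2+A_2A_1=\id$. The basis $v,A_2v$ with $0\ne v\in\ker A_1$ gives the second form. It has no invariant rank-1 subsheaf, since $q$ is not a square.
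\end{proof}

\begin{proof}[Proof of Theorem A]
(1) Filtrability is part of Proposition \ref{dichotomy}. For existence, take $\psi\otimes\xi$ with $\psi$ from Lemma \ref{normal} if $c_2=0$, and from Proposition \ref{construct} with $\delta=\OO_X$ if $c_2>0$.

(2) By the three results above, the invariants $n$, $L$ and $([\xi],q\otimes\xi^2)$ give a bijection from the set of isomorphism classes to $\mc Z_1\sqcup\mc Z_2$. The normal forms provide holomorphic families locally on this space. It remains to see that the invariants are holomorphic in any family over a reduced base. This is clear for the point of $Q$.

For $n$ and $L$, take members $L_j\oplus L_j(-n)$ of the family converging to a member $E_0=L_0\oplus L_0(-n_0)$. Their determinants converge and $\Pic(X)$ is a finite union of copies of $\CC^*$, so a subsequence of the $L_j$ has a limit $L'$. By semicontinuity $\Hom(L',E_0)\ne0$, so $L'=L_0(-k)$ with $k\ge0$. Comparing degrees gives $2k+n=n_0\le1$, whence $L'=L_0$ and $n=n_0$. So $n$ is locally constant, and $L$ is a continuous square root of $(\det E)(n)$, hence holomorphic.

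(3) The surjection $d\pi:\OO_X(1)\otimes\CC^2\to\OO_X(2)$ identifies $\xi$ with a linear form. The natural map removes $L$ and applies $d\pi$, giving the co-Higgs field $\xi\psi$ on $\OO_{\PP^1}\oplus\OO_{\PP^1}(-n)$; for the moduli space of these, see \cite{Ray1}. Stability on $X$ and on $\PP^1$ agree by section \ref{line}. Since $\psi$ vanishes nowhere, the zero of $\xi\psi$ recovers $[\xi]$. Conversely, a co-Higgs field on $\PP^1$ with a zero is divisible by a linear form.
\end{proof}

\begin{remark}\label{notproduct}
The invariants $(L,q\otimes\xi^2)$ map each $\mc Z_i$ holomorphically to a Stein manifold, injectively where $q\ne0$. So no compact curve passes through a point with $q\ne0$, and neither $\mc Z_i$ is a product with $\PP^1$. By part 3, the image of the moduli space in that of $\PP^1$ has dimension $4$, and so has codimension two.
\end{remark}

\begin{remark}
We also recover the statement in \cite[Theorem 4.4]{BM} that, for $c_2>0$, stability of the pair implies stability of $E$. If $s:L\to E$ is a saturated destabilising subsheaf, then $s\wedge\psi s$ is a non-zero section of a line bundle of degree at most $1$, so its divisor is empty or a single fibre. But it vanishes to second order at any zero of $s$. Hence $s$ has no zeros and $c_2(E)=0$.
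\end{remark}

\section{Higgs bundles when the base has genus at least two}\label{genus2}

For stable $E$, the Zariski tangent space $H^1(X,\End_0E)$ of $\mc M$ has dimension $8\Delta+h(E)$, and the obstruction space has dimension $h(E)$. So $\mc M$ is smooth of dimension $8\Delta$ at $E$ if and only if $h(E)=0$.

\begin{proof}[Proof of Theorem B]
(1) If $\Delta>0$, multiply the map $\psi$ of Proposition \ref{construct} by a non-zero holomorphic 1-form on $B$ vanishing at $b$. If $\Delta=0$, then $\delta=L_1\otimes L_2$ with $u_{L_1}-u_{L_2}$ constant by \eqref{split}. After twisting by $L_a^{\pm1}$, we may assume that $L_2=L_1\otimes\pi^*H$. Take $E=L_1\otimes\pi^*W$, with $W$ stable of rank 2 and determinant $H$. Then $E$ is stable by section \ref{line}, and $h(E)>0$ by Proposition \ref{RR}.

From now on we may assume that $\Delta<m(2,\delta)$, so all the bundles considered are non-filtrable, hence stable.

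(2), (3) Fix $b_0\in B$. By section \ref{ranktwo}, there is a bundle $F$ with determinant $\delta(T_{b_0})$ and $4\Delta(F)=-e_\delta$. On a general fibre $T_b$ it is a sum of two distinct line bundles of degree zero. If $4\Delta>-e_\delta$, Lemma \ref{modify} gives $E\subset F$ with $\Delta(E)=\Delta$. Twisting both bundles by the pullback of a square root of $\OO_B(b-b_0)$, we obtain $\det E=\delta$. If $4\Delta=-e_\delta$, then \ref{ranktwo}(i) provides $E\in\mc M$ directly. Part 2 now follows from Proposition \ref{RR}.

In part 3, the case $4\Delta=-e_\delta$ is covered by part 2. Otherwise, use $E\subset F$ as above. We have $h(F)\ge g-1+e_\delta\ge2$, whereas $h^0(T_b,\End_0F|_{T_b})=1$. So some non-trivial $\phi:F\to F\otimes K_X$ vanishes along $T_b$. It maps $F$ into $F(-T_b)\otimes K_X\subset E\otimes K_X$, and so restricts to a non-trivial field on $E$.

(4) Suppose that $\phi$ is a non-trivial field on $E$. Then $q=-\det\phi\in H^0(B,K_B^2)$ is non-zero, as otherwise $\ker\phi$ would have rank one. So $q$ has four zeros, counted with multiplicity. By adjunction, the smooth double cover $C_E\to B$ has $C_E^2\ge-2e_\delta=4$ branch points.

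Over a disc where $q\ne0$, the bundle $E$ is the sum of the two eigenbundles of $\phi$. They have fibre degree zero, by semistability on the general fibre. So over this disc $C_E$ is a union of two sections, and is unbranched. It follows that $C_E^2=4$ and that the zeros of $q$ are simple. By Lemma \ref{cover}, every $E|_{T_b}$ is then an extension of line bundles of degree zero, hence semistable. Thus $8\Delta=C_E^2=4$, a contradiction.
\end{proof}

We end with the two counterexamples announced in the introduction.

\begin{example}\label{excess}
Let $g\ge2$, let $d$ be even, and take $\delta=\OO_X$ and $c_2=1$. Then $\Delta=1/2>m(2,\delta)=0$, so part 1 applies. We show that $\mc M$ is nevertheless a manifold, of dimension $g+3$.

Let $E\in\mc M$. The section $A\subset\mathbb F_\delta=B\times\PP^1$ has $A^2\le2$, so it is the graph of a map of degree at most one, which must be constant. Hence $E$ is an extension $0\to L\to E\to L^{-1}\otimes\mc I_p\to0$, with $p\in X$, $u_L$ constant and $\deg L<0$. As $E$ is locally free, every section of $L^{-2}\otimes K_X$ vanishes at $p$ (the Cayley--Bacharach condition \cite[Chapter 2]{Fri}). If $L^{-2}$ were a pullback $\pi^*H$, this would force $\deg H=1$. That is impossible, because the fibre class is not divisible by two in $\ZZ/d$. So $L^{\pm2}$ and their twists by pullbacks have no cohomology.

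It follows that $\Ext^1(L^{-1}\otimes\mc I_p,L)=\CC$ and the other Ext groups vanish. The extension therefore deforms with $(L,p)$, which has $(g+1)+2$ parameters. A given bundle arises from at most two pairs $(L,p)$, since on a general fibre $L$ is one of its two non-isomorphic summands. So $\dim_E\mc M\ge g+3$.

A trace-free $\phi:E\to E\otimes K_X$ preserves $L$, since $H^0(L^{-2}\otimes K_X)=0$. It is determined by its eigenvalue $\omega\in H^0(B,K_B)$ on $L$, since $H^0(L^2\otimes K_X)=0$. Near $p$, the inclusion of $L$ is $s=(z_1,z_2)$ in local coordinates. The linear term of $\phi s=\omega s$ gives $\phi(p)=\omega(p)\id$, so $\omega$ vanishes at $\pi(p)$. Hence $h(E)\le g-1$, and the tangent space has dimension at most $g+3$, which proves the claim.
\end{example}

\begin{example}\label{counter}
We construct a non-trivial stable Vafa--Witten pair with $g=2$, $e_\delta=-2$ and $\Delta=1<m(2,\delta)$.

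\emph{The curves.} Fix a quartic $r(x)$ with distinct roots, and let $B$ be the genus-2 curve $y^2=r(x)(x-s)(x-t)$, with $(s,t)$ in a small polydisc. Adjoining $v=\sqrt{r(x)}$ gives an \'etale double cover $\rho:C\to B$ with involution $\iota$. The holomorphic form $\alpha=dx/v$ on $C$ satisfies $\iota^*\alpha=-\alpha$.

Choose a symplectic basis $a_1,b_1,a_2,b_2$ of $H_1(B,\ZZ)$ such that $\rho$ has non-trivial monodromy only along $b_1$. Then $H_1(C,\ZZ)$ has a basis consisting of $\iota$-invariant lifts of $a_1$ and $2b_1$, and the two lifts of each of $a_2$ and $b_2$. Write the periods of $\alpha$ on this basis as $0,0,\pm\ell_1,\pm4\ell_2$. Since $C$ is a ramified double cover of the fixed elliptic curve $v^2=r(x)$, the numbers $\ell_1,4\ell_2$ form a basis of the period lattice of that curve. Put $\Lambda=\ZZ\ell_1+\ZZ\ell_2$. Integrating $\alpha$ gives a map $C\to\CC/\Lambda$ of degree $2\cdot4=8$.

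\emph{The parameters.} We claim that $(s,t)$ can be chosen so that:
\begin{enumerate}[(a)]
\item $B$ has no non-constant map of degree at most $4$ to $\CC/\Lambda$;
\item $B$ has a holomorphic 1-form $\omega$ whose periods on $a_1,b_1,a_2,b_2$ lie in $(0,\ell_2,\ell_1,0)+(2\Lambda)^4$.
\end{enumerate}
We use a density argument of the kind found in \cite{CP}. A genus-2 cover of $\CC/\Lambda$ has at most two branch points, one of which can be translated to $0$. So the curves violating (a) form finitely many algebraic families of dimension at most one. Our curves have two moduli, so (a) holds on a smaller polydisc.

Over that polydisc, consider the map sending $(s,t,\omega)$ to the periods of $\omega$ in $\CC^4$. At $\omega=dx/y$, its partial derivatives are the periods of
\[\frac{dx}{2(x-s)y},\qquad\frac{dx}{2(x-t)y},\qquad\frac{dx}{y},\qquad\frac{x\,dx}{y}.\]
A combination of these with zero periods is the differential of a function with at most simple poles at two distinct Weierstrass points and no other poles. Such a function is constant, so the period map is a local isomorphism there. Its image has interior and is invariant under scaling, so it contains arbitrarily large balls. This gives (b).

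\emph{The pair.} Take any $X\to B$ with $T^*=\CC/\Lambda$. By (b), the form $\frac12(\rho^*\omega+\alpha)$ has periods in $\Lambda$. It therefore integrates to a map $u_M:C\to T^*$, for some line bundle $M$ on $Y=X\times_BC$. Let $f:Y\to X$ be the projection, and put $E=f_*M$ and $\delta=\det E$. Then $f^*E=M\oplus\iota^*M$, so $du_\delta=\omega$, and \eqref{split} gives
\[2\Delta(E)=\Delta(f^*E)=\tfrac14\deg(u_M-u_M\circ\iota)=2.\]
Since $K_Y=f^*K_X$, multiplication by $\alpha$ defines a field $\phi:E\to E\otimes K_X$. It is non-trivial, because $f^*\phi=\diag(\alpha,-\alpha)$.

\emph{The invariants.} By (b), the map $H_1(B,\ZZ)\to\Lambda/2\Lambda$ induced by $u_\delta$ is onto. So $u_\delta-2u_L$ is non-constant for every $L$, and (a) gives $m(2,\delta)>1$. In particular, $E$ is stable.

By \ref{ranktwo}(i), $e_\delta\equiv4\Delta(E)\pmod2$, so $e_\delta$ is $0$ or $-2$. The same surjectivity shows that $R=\{(b,z):2z=u_\delta(b)\}$ is a connected \'etale cover of $B$, with group the $2$-torsion subgroup $T^*[2]$. The coordinate $\pm(w-z)$ identifies the pullback of $\mathbb F_\delta$ with $R\times(T^*/{\pm1})=R\times\PP^1$. A section of $\mathbb F_\delta$ of self-intersection zero would pull back to a constant section, and its value $\pm c$ would be fixed by all of $T^*[2]$. But a non-zero $\epsilon\in T^*[2]$ fixes $\pm c$ only if $2c=\epsilon$, which cannot hold for two different $\epsilon$. Hence $e_\delta=-2$.
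\end{example}

\begin{remark}
By part 4 of Theorem B, the bundle in Example \ref{counter} has a singular spectral bisection, although it is semistable on every fibre. The step of \cite{BM} that fails is thus Proposition 3.6 there, which asserts that such bundles have smooth spectral curves when $\Delta<m(2,\delta)$.
\end{remark}

\end{document}
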